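\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A sharp criterion for the decay rate of harmonic functions]{A sharp criterion for the boundary decay rate of harmonic functions of strictly $\alpha$-stable L\'evy processes}
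\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a non-degenerate strictly $\alpha$-stable L\'evy process with an arbitrary spectral measure, and a boundary point at which its normal component is not monotone. We find all moduli of continuity $\omega$ for which positive harmonic functions in $C^{1,\omega}$ sets are asymptotic to a positive multiple of the expected power of the distance to the boundary. If $\alpha>1$, or if the spectral measure has a bounded density, the answer is the Dini condition. In general it is an integral test that involves the spectral measure, and the tests for non-tangential and for unrestricted limits are different.
\end{abstract}

\maketitle

\section{Introduction}

Near a smooth part of the boundary on which it vanishes, a positive harmonic function of a stable process behaves like a power of the distance to the boundary. For a non-symmetric process the power depends on the normal direction. In this article we determine exactly how smooth the boundary has to be.

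The usual starting point for such questions is the boundary Harnack inequality. For the isotropic stable process it was proved in 1997 by K.~Bogdan in Lipschitz sets (\cite{B}), and later by K.~Bogdan, T.~Kulczycki and M.~Kwa\'snicki uniformly in all open sets (\cite{BKK1}). Non-symmetric processes were covered in \cite{BKK2}, and boundary limits of ratios of their harmonic functions were obtained in \cite{JK}. These results rely on comparability properties of the jump kernel, which general stable processes do not have.

For symmetric processes the power is $\alpha/2$. X.~Ros-Oton and J.~Serra established the asymptotics for all non-degenerate symmetric stable processes in $C^{1,1}$ sets (\cite{RS}). In 2024 F.~Grube proved upper and lower bounds in $C^{1,\omega}$ sets (\cite{G}). He assumed the Dini condition when $\alpha>1$ or the spectral measure has a bounded density, and the stronger condition \eqref{eq:grube} below otherwise, and he asked whether these assumptions are necessary. In 2025 S.~Cho and R.~Song showed that the Dini condition is optimal for symmetric processes with L\'evy density comparable to the isotropic one (\cite{CS2}). In 2026 F.~Grube and X.~Ros-Oton treated symmetric operators of order $\alpha$ that need not be stable, assuming that $\omega^{\alpha/2}$ satisfies the Dini condition (\cite{GR}).

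In the non-symmetric case T.~Juszczyszyn proved the existence of the limit \eqref{eq:limit} below when the spectral measure has a positive H\"older continuous density, in $C^{1,1}$ sets if $\alpha<1$ and in $C^{2,\alpha-1+\eps}$ sets if $\alpha\ge1$ (\cite{J}). Independently, S.~Dipierro, X.~Ros-Oton, J.~Serra and E.~Valdinoci obtained it, with a H\"older rate, for general spectral measures and $C^{1,\eps}$ sets (\cite{DRSV}). For rougher sets the closest result known to us is due to Cho and Song (\cite{CS1}). It gives two-sided heat kernel estimates when the L\'evy density is comparable to the isotropic one and $\omega$ satisfies a double Dini condition.

We now describe our setting. Let $d\ge2$, $0<\alpha<2$, and let $X$ be a strictly $\alpha$-stable L\'evy process in $\R^d$ with L\'evy measure
\[
 \nu(A)=\int_{\Sp}\int_0^\infty \ind_A(r\theta)\,r^{-1-\alpha}\,dr\,\mu(d\theta).
\]
The spectral measure $\mu$ is a finite measure on the unit sphere $\Sp$. We only assume that $X$ is \emph{non-degenerate}, that is, the support of $\mu$ spans $\R^d$. If $\alpha=1$, then $\mu$ has mean zero and any drift is allowed. For $v\in\Sp$ let\footnote{In the arXiv version of \cite{J} the inequality in this formula is reversed, which gives the exponent of the dual process. Our sign agrees with \cite{DRSV}; see Lemma~\ref{lem:kappa}.}
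\[
 \beta(v)=\alpha\,\PP^0(\ip{X_1}{v}<0).
\]
We call $v$ \emph{admissible} if $0<\beta(v)<\alpha$, that is, if $\ip{X_t}{v}$ is not monotone. All directions are admissible when $\alpha\ge1$, and also when $\mu$ charges every open hemisphere. The other directions have to be excluded; see Remark~\ref{rem:monotone}.

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$. An open set $D$ is \emph{$C^{1,\omega}$ near $z\in\partial D$} if in some ball centred at $z$ it coincides with $\{F>0\}$, where $\nabla F\neq0$ and $|\nabla F(x)-\nabla F(y)|\le C\omega(|x-y|)$. We write $n=\nabla F/|\nabla F|$ for the inward normal. For $x\in D$ we denote by $x_D$ any point of $\partial D$ nearest to $x$.

Let $\Har(D,z)$ be the class of bounded Borel functions $f\ge0$ on $\R^d$ which, for some $R>0$, are regular harmonic in $D\cap B(z,R)$ and vanish on $B(z,R)\setminus D$. Let $\Har_+(D,z)$ consist of those which are strictly positive in $D$ near $z$. Unbounded functions, including all those considered in \cite{J}, are treated in Remark~\ref{rem:unbounded}. Finally, put
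\[
 \Phi_v(\delta)=\delta\int_{\Sp}k\bigl(|\ip{v}{\theta}|+\delta\bigr)\,\mu(d\theta),
 \qquad
 k(s)=\begin{cases}s^{\alpha-1}&\text{if }\alpha<1,\\ \log(e+1/s)&\text{if }\alpha=1,\\ 1&\text{if }\alpha>1,\end{cases}
\]
with $\Phi_v(0)=0$, and
\[
 I_\omega(v)=\int_0^1\Phi_v(\omega(r))\,\frac{dr}{r}\in[0,\infty].
\]

\begin{theorem}\label{thm:main}
Let $X$ be a non-degenerate strictly $\alpha$-stable process, let $u\in\Sp$ be admissible and let $\omega$ be a modulus. Below, $D$ denotes an open set which is $C^{1,\omega}$ near $z\in\partial D$, with $n(z)=u$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $I_\omega(u)<\infty$, then for every $D$ and every $f\in\Har(D,z)$ there is $a\in[0,\infty)$ such that
\begin{equation}\label{eq:expansion}
 f(x)=a\,\ip{x-z}{u}_+^{\beta(u)}+o\bigl(|x-z|^{\beta(u)}\bigr)\qquad\text{as }x\to z.
\end{equation}
If $f\in\Har_+(D,z)$, then $a>0$.
\item If $I_\omega$ is finite and continuous at $u$, then in addition
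\begin{equation}\label{eq:limit}
 \lim_{D\ni x\to z}\frac{f(x)}{|x-x_D|^{\beta(n(x_D))}}=a.
\end{equation}
\item If $I_\omega(u)=\infty$, then there is a set $D$ such that $t^{-\beta(u)}f(z+tu)\to\infty$ as $t\to0^+$ for every $f\in\Har_+(D,z)$. There is also a set $D$ such that $t^{-\beta(u)}f(z+tu)\to0$ for every $f\in\Har(D,z)$.
\item If $I_\omega$ is finite but not continuous at $u$, then there is a set $D$ such that the limit in \eqref{eq:limit} exists for no $f\in\Har_+(D,z)$.
\end{enumerate}
\end{theorem}

The class $\Har_+(D,z)$ is never empty (Remark~\ref{rem:exit}), so the conditions in (a) and (b) are necessary and sufficient for the respective conclusions to hold in all $C^{1,\omega}$ sets. In the main cases they take a simple form.

\begin{corollary}\label{cor:main}
Let $u$ be admissible, and consider the statement that \eqref{eq:limit} holds with $0<a<\infty$ for every $D$ as above and every $f\in\Har_+(D,z)$.
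\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha>1$, or if $\mu$ has a bounded density, the statement is true if and only if $\int_0^1\omega(r)\,dr/r<\infty$.
\item If $\alpha\le1$, it is true for every $X$ provided that
\begin{equation}\label{eq:grube}
 \int_0^1\omega(r)^\alpha\,\frac{dr}{r}<\infty\quad(\alpha<1),\qquad
 \int_0^1\omega(r)\log\Bigl(e+\frac1{\omega(r)}\Bigr)\frac{dr}{r}<\infty\quad(\alpha=1).
\end{equation}
This condition is also necessary whenever $\mu$ charges the hyperplane $u^\perp$.
\end{enumerate}
\end{corollary}

Thus the theorem of \cite{J} holds in $C^{1,\mathrm{Dini}}$ sets, and it fails in $C^{1,\omega}$ sets for every non-Dini $\omega$. Part (ii) applies, for example, to the symmetric process with independent coordinates and $u=(0,\dots,0,1)$. It shows that for $\alpha\le1$ the Dini condition is not sufficient in general, and that the condition of \cite{G} cannot be weakened.

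The proof uses no Harnack inequality. For (a) and (b) we combine barriers with a blow-up argument and a Liouville theorem, as in \cite{RS,DRSV}. Comparing a power of the distance with the harmonic function of the tangent half-space is also the basic idea of \cite{J}, and corrected powers serve as barriers in Dini sets in \cite{G,CS1,CS2}. Our barriers are attached to a single boundary point, with the exponent frozen there, and they differ from the half-space function by an arbitrarily small multiple of $|x-z|^{\beta(u)}$. This makes the blow-up limit unique. For (c) and (d) we construct paths which show that a perturbation of slope $\delta$ has an effect of order at least $\Phi_v(\delta)$ at every scale.

\section{Preliminaries}

\subsection{Notation and basic tools}

We write $B_r=B(0,r)$, $\tau_U=\inf\{t\ge0:X_t\notin U\}$ and $X_t^*=\sup_{s\le t}|X_s-X_0|$. The letters $c$ and $C$ denote positive constants which may change from line to line. A function $f$ is \emph{regular harmonic} in an open set $U$ if $f(x)=\E^xf(X_{\tau_U})$ for $x\in U$. A Borel function has \emph{moderate growth} if its absolute value is at most $C(1+|x|)^p$ for some $p<\alpha$.

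We use the following standard facts; see \cite{S}. We have $\E^0e^{i\ip{\xi}{X_t}}=e^{-t\Psi(\xi)}$ with $\operatorname{Re}\Psi(\xi)\ge c|\xi|^\alpha$, so $X_t$ has a density. The variable $X_t^*$ has finite moments of every order $p\in(0,\alpha)$, and $\E^x\tau_U$ is bounded if $U$ is bounded. For a stopping time $T$ and a Borel function $g\ge0$ vanishing on the diagonal, the Ikeda--Watanabe (L\'evy system) formula reads
\begin{equation}\label{eq:IW}
 \E^x\sum_{t\le T}g(X_{t-},X_t)=\E^x\int_0^T\!\!\int g(X_t,X_t+y)\,\nu(dy)\,dt.
\end{equation}
In particular $f(X_{\tau_U})$ is integrable if $U$ is bounded and $f$ has moderate growth. If $g$ has moderate growth and is $C^2$ near $x$, the pointwise generator is
\[
 \A g(x)=\ip{b}{\nabla g(x)}+\int\bigl(g(x+y)-g(x)-\ip{\nabla g(x)}{y}\ind_{B_{1/4}}(y)\bigr)\,\nu(dy),
\]
where $b$ is determined by $X$. By strict stability, $\A[g(x+t\,\cdot)](0)=t^\alpha\A g(x)$.

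\begin{definition}
Let $U$ be a bounded open set and $M\ge0$. A function $f$ of moderate growth is \emph{$M$-almost harmonic} in $U$ if $|\E^xf(X_T)-f(x)|\le M\,\E^xT$ for all $x\in U$ and all stopping times $T\le\tau_U$.
\end{definition}

By the strong Markov property, the case $M=0$ is regular harmonicity. If $f$ is $M$-almost harmonic in $U$, then $f(z+r\,\cdot)$ is $Mr^\alpha$-almost harmonic in $(U-z)/r$.

\begin{lemma}\label{lem:comparison}
Let $U$ be bounded and open. Let $G$ be continuous on $\R^d$, of moderate growth and $C^2$ in $U$, with $\A G\le-M\le0$ in $U$. Then
\[
 \E^xG(X_{\tau_U})\le G(x)-M\,\E^x\tau_U,\qquad x\in U.
\]
Consequently, if $f$ is $M$-almost harmonic in $U$ and $f\le G$ outside $U$, then $f\le G$ everywhere.
\end{lemma}

\begin{proof}
Let open sets $U_j$ with $\overline{U_j}\subset U$ increase to $U$. Write $G$ as the sum of a $C_c^2$ function and a function vanishing near $\overline{U_j}$. Dynkin's formula and \eqref{eq:IW} give the inequality with $U_j$ in place of $U$. By quasi-left-continuity, $\tau_{U_j}\uparrow\tau_U$ and $X_{\tau_{U_j}}\to X_{\tau_U}$ almost surely. Since $|G(X_{\tau_{U_j}})|\le\sup_U|G|+|G(X_{\tau_U})|$, we may pass to the limit.
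\end{proof}

The next lemma uses smoothing by the transition density, as in \cite{RS,DRSV}.

\begin{lemma}\label{lem:equi}
For $0<p<\alpha$ there is a non-decreasing function $m$ with $m(0+)=0$ and the following property. If $f$ is $1$-almost harmonic in $B_1$ and $|f(y)|\le(1+|y|)^p$ on $\R^d$, then $|f(x)-f(0)|\le m(|x|)$ for $|x|\le1/2$.
\end{lemma}

\begin{proof}
Taking $T=\min(t,\tau_{B_1})$ we get, for $|x|\le1/2$,
\[
 |\E^xf(X_t)-f(x)|\le t+2\,\E^0\bigl[(2+X_t^*)^p;\,X_t^*\ge1/2\bigr].
\]
The right-hand side tends to $0$ with $t$. If $\varphi_t$ is the density of $X_t$, then
\[
 |\E^xf(X_t)-\E^0f(X_t)|\le\int(1+|y|)^p\,|\varphi_t(y-x)-\varphi_t(y)|\,dy,
\]
which for fixed $t$ tends to $0$ as $x\to0$. Neither bound depends on $f$.
\end{proof}

\subsection{The process $X$ in a half-space}

For $v\in\Sp$ let $\HH_v=\{x:\ip{x}{v}>0\}$ and $h_v(x)=\ip{x}{v}_+^{\beta(v)}$. We call $\ip{x}{v}$ the \emph{height} of $x$ and put $Y_t=\ip{X_t}{v}$. This is a strictly stable process on the line, with L\'evy density $c_\pm|y|^{-1-\alpha}$ for $\pm y>0$. Zolotarev's formula for $\PP^0(Y_1>0)$ (\cite[Section~2.6]{Z}) can be written as
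\begin{equation}\label{eq:zolotarev}
 \arg\Psi(v)=\pi\bigl(\beta(v)-\alpha/2\bigr).
\end{equation}
Here $\Psi(v)=-\Gamma(-\alpha)(c_+e^{-i\pi\alpha/2}+c_-e^{i\pi\alpha/2})$ if $\alpha\ne1$. If $\alpha=1$, then $c_+=c_-$ and $\Psi(v)=\pi c_+-ib_v$, where $b_v$ is the drift of $Y$. It follows that $\beta$ is continuous and $\beta\le1$. The next formula is well known; compare \cite{KP,DRSV}.

\begin{lemma}\label{lem:kappa}
For $0<p<\alpha$ and $x\in\HH_v$ we have $\A[\ip{\cdot}{v}_+^p](x)=\kappa_v(p)\ip{x}{v}^{p-\alpha}$, where
\[
 \kappa_v(p)=\pi^{-1}|\Psi(v)|\,\Gamma(\alpha-p)\,\Gamma(1+p)\sin\bigl(\pi(p-\beta(v))\bigr).
\]
\end{lemma}

\begin{proof}
By scaling, $\kappa_v(p)$ is the generator of $Y$ applied to $y_+^p$ at $y=1$. For $\alpha\neq1$, beta integrals give
\[
 \kappa_v(p)=\Gamma(-\alpha)\Bigl(c_+\frac{\Gamma(\alpha-p)}{\Gamma(-p)}+c_-\frac{\Gamma(1+p)}{\Gamma(1+p-\alpha)}\Bigr),
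\]
while for $\alpha=1$ we have $\kappa_v(p)=b_vp-\pi c_+p\cot(\pi p)$. By the reflection formula, both expressions equal $\pi^{-1}\Gamma(\alpha-p)\Gamma(1+p)\operatorname{Im}\bigl(e^{i\pi(p-\alpha/2)}\overline{\Psi(v)}\bigr)$. It remains to use \eqref{eq:zolotarev}.
\end{proof}

\begin{lemma}\label{lem:liouville}
Let $v$ be admissible. Suppose that $f$ is continuous, $0\le f\le Ch_v$, and $f$ is regular harmonic in every bounded open set with closure in $\HH_v$. Then $f$ is a multiple of $h_v$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:comparison} and~\ref{lem:kappa}, the function $h_v$ itself satisfies the assumptions. Let $T_L$ be the exit time from the slab $\{0<\ip{x}{v}<L\}$, which is almost surely finite. Exhaust the slab by bounded open sets as in Lemma~\ref{lem:comparison}. The function $f$ is bounded in the slab, and $f(X_{T_L})$ is integrable by Fatou's lemma. By dominated convergence $f$ is regular harmonic in the slab, and the same is true of $h_v$.

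Let $w\perp v$ and $L>2|w|$. If $x$ has height $s\ge L$, then Lemma~\ref{lem:equi}, applied to $C^{-1}s^{-\beta(v)}f(x+s\,\cdot)$, gives
\[
 |f(x+w)-f(x)|\le C\,m(|w|/L)\,h_v(x).
\]
This inequality is trivial outside $\HH_v$, so by regular harmonicity it also holds in the slab. Letting $L\to\infty$ we see that $f$ depends only on the height. Thus $f(x)=h_v(x)\,g(\log\ip{x}{v})$ in $\HH_v$, with $g$ bounded and continuous.

For $L>1$ define the probability measure $\pi_L(A)=\E^v[h_v(X_{T_L});\,Y_{T_L}>0,\ \log Y_{T_L}\in A]$. By scaling, $g(s)=\int g(s+y)\,\pi_L(dy)$ for all $s\in\R$. The Choquet--Deny theorem (\cite{CD}) states that every point of the support of $\pi_L$ is a period of every bounded continuous solution of this equation. If $c_+=0$, then $\pi_L$ is the point mass at $\log L$. If $c_+>0$, then $\log L$ lies in the support of $\pi_L$ by \eqref{eq:IW}. As $L>1$ is arbitrary, $g$ is constant.
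\end{proof}

\begin{assumption}\label{as:N}
From now on $u$ is a fixed admissible direction. We fix $0<p_0<p_1<\alpha$ with $\sigma:=p_1-p_0\le1/2$, and a compact neighbourhood $N$ of $u$ in $\Sp$, such that $p_0<\beta(v)<p_1$ for $v\in N$. Unless stated otherwise, constants depend only on $X$, $u$, $p_0$, $p_1$ and $N$. When $v\in N$ is clear from the context, we write $\beta,h,\HH,\kappa$ for $\beta(v),h_v,\HH_v,\kappa_v$.
\end{assumption}

By Lemma~\ref{lem:kappa}, for $v\in N$,
\begin{equation}\label{eq:signs}
 \kappa(\beta)=0,\qquad\kappa(p_0)\le-c,\qquad\kappa(\beta+q)\ge cq\quad\text{for }0\le q\le p_1-\beta.
\end{equation}

\subsection{Regularity of the boundary}

The function $\Phi_v(\delta)$ is jointly continuous and is non-decreasing in $\delta$. For $0<\delta\le1$ and $L\ge1$,
\begin{equation}\label{eq:Phi}
 c\delta\le\Phi_v(\delta)\le C\delta k(\delta),\qquad\Phi_v(L\delta)\le L\Phi_v(\delta).
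\end{equation}
Put $I_\omega(v,r)=\int_0^r\Phi_v(\omega(s))\,ds/s$. The function $I_\omega$ is lower semicontinuous, and $I_\omega-I_\omega(\cdot,r)$ extends to a continuous function on $\Sp$. Hence, if $I_\omega(u)<\infty$, then for $0<r\le1$
\begin{equation}\label{eq:defect}
 \limsup_{v\to u}I_\omega(v,r)=I_\omega(u,r)+\Bigl(\limsup_{v\to u}I_\omega(v)-I_\omega(u)\Bigr).
\end{equation}
The bracket is zero if $I_\omega$ is continuous at $u$, and it lies in $(0,\infty]$ otherwise.

For a modulus $\omega$ (possibly $\omega\equiv0$) and $v\in\Sp$ define
\[
 Z(x)=4\int_0^{|x|}\frac1s\int_0^s\omega(t)\,dt\,ds,\qquad
 \rho_\pm(x)=\bigl(\ip{x}{v}\pm Z(x)\bigr)_+,\qquad
 \Omega^\pm=\{\rho_\pm>0\}.
\]
The function $Z$ is $C^1$, and it is $C^2$ away from $0$. By concavity of $\omega$,
\begin{equation}\label{eq:Z}
 |x|\,\omega(|x|)\le Z(x)\le4|x|\,\omega(|x|),\qquad|\nabla Z(x)|\le4\omega(|x|),\qquad\|\nabla^2Z(x)\|\le\frac{4\omega(|x|)}{|x|}.
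\end{equation}
The last two bounds imply $|\nabla Z(x)-\nabla Z(y)|\le C\omega(|x-y|)$: use the Hessian if $|x-y|\le|x|/2$, and the gradient otherwise. So the sets $\Omega^\pm$ are $C^{1,\omega}$ near $0$ with normal $v$, and $\Omega^-\subset\HH\subset\Omega^+$. Replacing $\omega$ by $\omega(r\,\cdot)$ replaces $\Omega^\pm$ by $\Omega^\pm/r$.

\begin{definition}
The pair $(\omega,v)$ is \emph{$\eps$-small} if $v\in N$, $\sup\omega\le\eps$ and $I_\omega(v)\le\eps$. An open set $D$ is \emph{$\eps$-flat in direction $v$} if $\Omega^-\cap B_1\subset D\cap B_1\subset\Omega^+$ for some $\eps$-small pair $(\omega,v)$.
\end{definition}

Let $D$ be $C^{1,\omega}$ near $z$. There are $L\ge1$ and $R>0$ such that for all $z'\in\partial D$ close to $z$, with $v=n(z')$,
\begin{equation}\label{eq:sandwich}
 \{x\in B_R:\ip{x}{v}>L|x|\omega(|x|)\}\subset(D-z')\cap B_R\subset\{x:\ip{x}{v}>-L|x|\omega(|x|)\}.
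\end{equation}
Using the modulus $s\mapsto L\omega(r\min(s,1))$ and \eqref{eq:Phi}, we find that for $v\in N$ and small $r$,
\begin{equation}\label{eq:flat}
 (D-z')/r\ \text{ is $\eps$-flat in direction $v$, with }\ \eps=L\max\bigl(\omega(r),I_\omega(v,r)\bigr).
\end{equation}

\section{Proof of the main theorem: sufficiency}

In the next two lemmas $(\omega,v)$ is $\eps$-small with $\eps\le1/4$, and $\rho$ is either $\rho_+$ or $\rho_-$. We consider $x\in B_1$ with $t:=\rho(x)>0$. Note that $t\le2|x|$.

\begin{lemma}\label{lem:power}
There is a non-decreasing function $\eta\ge0$ on $(0,1]$, depending on $(\omega,v)$, such that
\begin{equation}\label{eq:eta}
 \eta(1)+\int_0^1\eta(r)\,\frac{dr}{r}\le C\sqrt{\eps k(\eps)}
\end{equation}
and, for all $x$ as above and all $p\in[p_0,p_1]$,
\begin{equation}\label{eq:power}
 |\A\rho^p(x)-\kappa(p)\,t^{p-\alpha}|\le\eta(|x|)\,t^{p-\alpha}.
\end{equation}
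\end{lemma}

\begin{proof}
Put
\[
 P(y)=\frac{\rho(x+ty)}{t}=\bigl(1+\ip{v}{y}+\xi(y)\bigr)_+,\qquad\xi(y)=\pm\frac{Z(x+ty)-Z(x)}{t},
\]
and $g(y)=P(y)^p-(1+\ip{v}{y})_+^p$. Then $g(0)=0$, and the left-hand side of \eqref{eq:power} equals $t^{p-\alpha}|\A g(0)|$.

If $|y|\le1/4$, then $|x|/2\le|x+ty|\le3|x|/2$ and $1/2\le P(y)\le3/2$. By \eqref{eq:Z}, the $C^2(B_{1/4})$ norms of $\xi$ and of $g$ are at most $C\omega(|x|)$. If $|y|\ge1/4$, then $|x|+t|y|\le6|x||y|$, so $|\xi(y)|\le4|y|\,\omega(6|x||y|)$. Let $\psi(s)=2(s^{p_0-1}+s^{p_1-1})\ind_{(0,\infty)}(s)$, which dominates the derivative of $s_+^p$, and let
\[
 \Delta(y,\delta)=\int_{-\delta|y|}^{\delta|y|}\psi\bigl(1+\ip{v}{y}+s\bigr)\,ds.
\]
Then \eqref{eq:power} holds with the non-decreasing function
\[
 \eta(r)=C\omega(r)+\int_{|y|\ge1/4}\Delta\bigl(y,4\omega(6r|y|)\bigr)\,\nu(dy).
\]

We claim that
\begin{equation}\label{eq:Delta}
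 \int_{|y|\ge1/4}\Delta(y,\delta)\,\nu(dy)\le C\Phi_v(\delta),\qquad0<\delta\le1.
\end{equation}
With $a=\ip{v}{\theta}$, the left-hand side equals
\[
 \int_{\Sp}\int_{a-\delta}^{a+\delta}\int_{1/4}^\infty\psi(1+sr)\,r^{-\alpha}\,dr\,ds\,\mu(d\theta).
\]
For $0<|s|\le2$ the innermost integral is at most
\[
 C\int_{1/4}^{1/(2|s|)}r^{-\alpha}\,dr+|s|^{\alpha-1}\int_{1/2}^\infty\bigl(\psi(1+r)+\psi(1-r)\bigr)r^{-\alpha}\,dr\le Ck(|s|),
\]
because $p_0>0$ and $p_1<\alpha$. Furthermore $\int_{a-\delta}^{a+\delta}k(|s|)\,ds\le C\delta k(|a|+\delta)$. Indeed, if $|a|\ge2\delta$, then $|s|\ge(|a|+\delta)/3$ in this integral, and otherwise it is at most $2\int_0^{3\delta}k\le C\delta k(3\delta)$. This proves \eqref{eq:Delta}.

By \eqref{eq:Delta} and \eqref{eq:Phi}, $\eta(1)\le C\eps k(\eps)$. Next, for $|y|\ge1/4$,
\[
 \int_0^1\Delta\bigl(y,4\omega(6r|y|)\bigr)\frac{dr}{r}\le\int_0^1\Delta\bigl(y,4\omega(s)\bigr)\frac{ds}{s}+\Delta(y,4\eps)\log(6|y|).
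\]
We integrate this over $|y|\ge1/4$ with respect to $\nu$. The first term contributes at most $CI_\omega(v)\le C\eps$. Since $\Delta(y,4\eps)\le C|y|^{p_1}$, the Cauchy--Schwarz inequality bounds the second contribution by
\[
 C\,\Phi_v(4\eps)^{1/2}\Bigl(\int_{|y|\ge1/4}|y|^{p_1}\log^2(6|y|)\,\nu(dy)\Bigr)^{1/2}\le C\sqrt{\eps k(\eps)}.
\]
Finally $\int_0^1\omega(r)\,dr/r\le CI_\omega(v)$ by \eqref{eq:Phi}, and \eqref{eq:eta} follows.
\end{proof}

\begin{lemma}\label{lem:mixed}
For $p\in(p_0,p_1]$ let $V_p(y)=\rho(y)^{p_0}|y|^{p-p_0}$. There are constants $c_1,C_1$ such that, if $\eps$ is small enough,
\[
 \A V_p(x)\le-c_1t^{p_0-\alpha}|x|^{p-p_0}+C_1t^{p-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\ell=t/|x|\le2$ and $\Theta(y)=(|x+ty|/|x|)^{p-p_0}-1$. With $P$ as above,
\[
 \A V_p(x)=t^{p_0-\alpha}|x|^{p-p_0}\bigl(\A[P^{p_0}](0)+\A[P^{p_0}\Theta](0)\bigr).
\]
By Lemma~\ref{lem:power} and \eqref{eq:signs}, $\A[P^{p_0}](0)\le-c_1$ for small $\eps$. The $C^2(B_{1/4})$ norm of $\Theta$ is at most $C\ell$, and $\Theta(0)=0$. Considering $\ell|y|\le1/2$ and $\ell|y|>1/2$ separately, we get $|\Theta(y)|\le C(\ell|y|)^\sigma$ for all $y$. As $P(y)\le1+2|y|$ and $p_0+\sigma<\alpha$, it follows that $|\A[P^{p_0}\Theta](0)|\le C\ell^\sigma$. Finally, $t^{p_0-\alpha}|x|^{p-p_0}\ell^\sigma=t^{p-\alpha}\ell^{p_1-p}\le2t^{p-\alpha}$.
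\end{proof}

We now construct the barriers. The idea is to dominate $\eta$ by a series of powers and to correct $\rho^\beta$ for each power separately.

\begin{lemma}\label{lem:barrier}
For every $\lambda\in(0,1)$ there is $\eps=\eps(\lambda)>0$ with the following property. For every $\eps$-small pair $(\omega,v)$ there are continuous functions $G^\pm$ of moderate growth, of class $C^2$ in $\Omega^\pm$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\pm\A G^\pm\le-\eps$ in $\Omega^\pm\cap B_1$;
\item $G^+\ge h+\eps|x|^{p_1}\ind_{B_1^c}$ and $G^-\le h\ind_{\Omega^-}-\eps|x|^{p_1}\ind_{B_1^c}$ on $\R^d$;
\item $|G^\pm-h|\le\lambda|x|^\beta$ in $B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma>0$ be a small number, to be chosen in terms of $\lambda$. Take $\eps$ so small that Lemma~\ref{lem:mixed} applies and the right-hand side of \eqref{eq:eta} is at most $\gamma$. For $j\ge0$ put
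\[
 q_j=2^{-j}(p_1-\beta),\qquad r_j=\exp(-2^j),\qquad a_0=e\gamma,\qquad a_{j+1}=e\,\eta(r_j).
\]
Since $r^{q_j}\ge1/e$ for $r\ge r_j$, we have
\begin{equation}\label{eq:majorant}
 \tilde\eta(r):=\sum_{j\ge0}a_jr^{q_j}\ge\max\bigl(\eta(r),\gamma r^{p_1-\beta}\bigr),\qquad0<r\le1.
\end{equation}
The intervals $(r_j,\sqrt{r_j})$ are disjoint, and the integral of $\eta(r)/r$ over the $j$-th one is at least $2^{j-1}\eta(r_j)$. Therefore
\begin{equation}\label{eq:weights}
 \sum_{j\ge0}a_j/q_j\le C\gamma.
\end{equation}

Fix a smooth function $\chi$ with $0\le\chi(x)\le|x|^{p_1}$, equal to $0$ in $B_{1/2}$ and to $|x|^{p_1}$ outside $B_1$. For $R\ge1$ let $\chi_R=R^{p_1}\chi(\cdot/R)$. Then $|\A\chi_R|\le CR^{p_1-\alpha}$ in $B_1$. Since $\rho(x)\le2|x|$, we also have $\rho^{\beta+q_j}\le2R\rho^\beta+4\chi_R$ on $\R^d$. By \eqref{eq:signs} there is $C_2$ such that $C_2\kappa(\beta+q_j)\ge C_1q_j$ for all $j$. Define
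\[
 W=\sum_{j\ge0}a_j\Bigl(V_{\beta+q_j}+\frac{C_2}{q_j}\bigl(2R\rho^\beta+4\chi_R-\rho^{\beta+q_j}\bigr)\Bigr)\ge0.
\]
By \eqref{eq:weights}, the series converges locally uniformly in $\R^d$ and locally in $C^2$ on $\{\rho>0\}$, and $W(x)\le CR\gamma(|x|^\beta+|x|^{p_1})$. So we may apply $\A$ term by term. Let $x\in B_1$ and $t=\rho(x)>0$. The terms $C_1t^{\beta+q_j-\alpha}$ from Lemma~\ref{lem:mixed} are absorbed thanks to the choice of $C_2$, and Lemma~\ref{lem:power} gives
\[
 \A W(x)\le-c_1t^{p_0-\alpha}|x|^{\beta-p_0}\tilde\eta(|x|)+C\gamma\bigl(R\,\eta(|x|)\,t^{\beta-\alpha}+R^{p_1-\alpha}\bigr).
\]
From $t\le2|x|$ and \eqref{eq:majorant} we obtain
\[
 t^{p_0-\alpha}|x|^{\beta-p_0}\ge\tfrac12t^{\beta-\alpha},\qquad
 t^{\beta-\alpha}\tilde\eta(|x|)\ge\tfrac14\gamma|x|^{p_1-\alpha}\ge\tfrac14\gamma.
\]
Hence
\[
 \A W(x)\le\bigl(-\tfrac12c_1+C\gamma R+CR^{p_1-\alpha}\bigr)\,t^{\beta-\alpha}\tilde\eta(|x|).
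\]
We fix $R$, independently of $\gamma$, so that the bracket is at most $-c_1/4$ for all small $\gamma$.

Let $W_\pm$ be the function $W$ built from $\rho_\pm$, and set
\[
 G^\pm=\rho_\pm^\beta\pm\frac8{c_1}W_\pm\pm\eps\chi.
\]
Then (ii) is clear. In $\Omega^\pm\cap B_1$,
\[
 \pm\A G^\pm(x)\le\bigl(\eta(|x|)-2\tilde\eta(|x|)\bigr)t^{\beta-\alpha}+C\eps\le-\tfrac14\gamma+C\eps.
\]
Since $\beta\le1$, in $B_1$ we have $|G^\pm-h|\le((4\eps)^\beta+C\gamma+\eps)|x|^\beta$. Choosing first $\gamma$ and then $\eps$ small enough gives (i) and (iii).
\end{proof}

We keep the notation $\eps(\lambda)$, and write $\eps_0=\eps(1/2)$ and $\|g\|_*=\sup_{|x|\ge1}|g(x)|/|x|^{p_1}$.

\begin{lemma}\label{lem:trap}
Let $\eps=\eps(\lambda)$, let $(\omega,v)$ be $\eps$-small and let $a>0$. Let $D$ be open, and let $f\ge0$ be $a\eps$-almost harmonic in $D\cap B_1$ and zero on $B_1\setminus D$.
\begin{enumerate}[label=\textup{(\roman*)}]
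\item If $D\cap B_1\subset\Omega^+$ and $f\le a(h+\eps|x|^{p_1})$ outside $B_1$, then $f\le a(h+\lambda|x|^\beta)$ in $B_1$.
\item If $\Omega^-\cap B_1\subset D$ and $f\ge a(h-\eps|x|^{p_1})$ outside $B_1$, then $f\ge a(h-\lambda|x|^\beta)$ in $B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:comparison} to $f$ and $aG^+$ in $D\cap B_1$, and to $-f$ and $-aG^-$ in $\Omega^-\cap B_1$.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $\eps_j\to0$ and let $D_j$ be $\eps_j$-flat in direction $v_j\in N$. Let $f_j\ge0$ be $\eps_j$-almost harmonic in $D_j\cap B_1$ and zero on $B_1\setminus D_j$. If $\|f_j-ah_{v_j}\|_*\to0$ for some $a\ge0$, then
\[
 \sup_{0<|x|<1}|x|^{-\beta(v_j)}\,|f_j(x)-ah_{v_j}(x)|\to0.
\]
\end{corollary}

\begin{proof}
Fix $\lambda$. For large $j$, Lemma~\ref{lem:trap}(i) applies with $a+\lambda$ in place of $a$, and Lemma~\ref{lem:trap}(ii) applies if $a>0$. If $a=0$, the lower bound is trivial. Now let $\lambda\to0$.
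\end{proof}

In the rest of this section $z=0$, the symbols $\beta,h,\HH$ refer to $u$, and $f_r(x)=r^{-\beta}f(rx)$.

\begin{lemma}\label{lem:blowup}
Let $D$ satisfy \eqref{eq:sandwich} with $z'=0$, $v=u$ and an arbitrary modulus. Let $f$ be $M$-almost harmonic in $D\cap B_R$ and zero on $B_R\setminus D$, and let $0\le f(x)\le C_f|x|^\beta$ on $\R^d$. Then every sequence $r_j\to0^+$ has a subsequence along which $f_{r_j}\to ah$, locally uniformly in $\R^d$ and in $\|\cdot\|_*$, for some $a\ge0$.
\end{lemma}

\begin{proof}
We have $f_r(x)\le C_f|x|^\beta$, and $f_r$ is $Mr^{\alpha-\beta}$-almost harmonic in $(D\cap B_R)/r$. Every compact subset of $\HH$ lies in this set for small $r$. By Lemma~\ref{lem:equi}, a subsequence of $f_{r_j}$ converges locally uniformly in $\HH$ to a continuous function $f_0$. We extend $f_0$ by zero.

To control $f_r$ near $\partial\HH$, fix $s\ge4$ and $\delta\in(0,1)$. For small $r$ we have $(D/r)\cap B_{3s}\subset\HH-\delta u$. For $w\in\partial\HH\cap B_s$ consider
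\[
 g(y)=s^{-\beta}f_r(w-\delta u+sy).
\]
Outside $B_1$ we have $g(y)\le C_f(2+|y|)^\beta\le3C_f|y|^{p_1}$. Lemma~\ref{lem:trap}(i), with $\omega\equiv0$, $\lambda=1/2$ and $a=3C_f/\eps_0$, gives $g(y)\le C'|y|^\beta$ in $B_1$, where $C'=5C_f/\eps_0$. This holds for all such $w$ once $r$ is small in terms of $s$ and $\delta$. Taking for $w$ the projection of $x$ onto $\partial\HH$, we get
\[
 f_r(x)\le C'h(x+\delta u),\qquad x\in B_{s/2}.
\]
Since $s$ and $\delta$ are arbitrary, $f_0\le C'h$, and the convergence is locally uniform in $\R^d$. It also holds in $\|\cdot\|_*$, because $\beta<p_1$. By dominated convergence $f_0$ satisfies the assumptions of Lemma~\ref{lem:liouville}, so $f_0=ah$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)} and \textup{(b)}]
Except when proving that $a>0$, we only assume that $f\ge0$ is bounded, $M$-almost harmonic in $D\cap B_R$ and zero on $B_R\setminus D$.

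(a) By \eqref{eq:flat}, the set $D/r$ is $\eps_r$-flat in direction $u$, where $\eps_r\to0$ as $r\to0$. Apply Lemma~\ref{lem:trap}(i) to $f_r$ with one small $r$, with $\lambda=1/2$ and with a large coefficient. We get $f(x)\le C_f|x|^\beta$ near $0$, and hence everywhere. By Lemma~\ref{lem:blowup}, $\|f_{r_j}-ah\|_*\to0$ for some $a\ge0$ and some sequence $r_j\to0$. By Corollary~\ref{cor:stable},
\[
 \sup_{0<|x|<r_j}|x|^{-\beta}\,|f(x)-ah(x)|\to0,
\]
which is \eqref{eq:expansion}.

Let $f\in\Har_+(D,0)$. The set $\{|x|\ge1:h(x)\ge\eps_0|x|^{p_1}\}$ is a compact subset of $\HH$. For a fixed small $r$, the function $f_r$ is positive on this set, and it is continuous there by Lemma~\ref{lem:equi}. Hence $f_r\ge a'(h-\eps_0|x|^{p_1})$ outside $B_1$ for some $a'>0$. Lemma~\ref{lem:trap}(ii) yields $a\ge a'/2$.

(b) Let $D\ni x_j\to0$, let $z_j\in\partial D$ be a point nearest to $x_j$, and put $v_j=n(z_j)$ and $\delta_j=|x_j-z_j|$. Then $v_j\to u$ and $x_j=z_j+\delta_jv_j$. Choose $r_j\to0$ so slowly that
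\[
 (|z_j|+\delta_j)/r_j\to0\qquad\text{and}\qquad r_j^{\beta(v_j)-\beta}\to1.
\]
By \eqref{eq:defect} and the continuity of $I_\omega$ at $u$, we have $I_\omega(v_j,r_j)\to0$. So by \eqref{eq:flat} the sets $(D-z_j)/r_j$ are $\eps_j$-flat in direction $v_j$, with $\eps_j\to0$. In the intersections of these sets with $B_1$, the functions
\[
 g_j(y)=r_j^{-\beta(v_j)}f(z_j+r_jy)
\]
are $Mr_j^{\alpha-\beta(v_j)}$-almost harmonic. By (a), they converge to $ah$ locally uniformly and are bounded by a fixed multiple of $(1+|y|)^\beta$. Hence $\|g_j-ah_{v_j}\|_*\to0$. Corollary~\ref{cor:stable} at the point $y=\delta_jv_j/r_j$ gives $\delta_j^{-\beta(v_j)}f(x_j)\to a$.
\end{proof}

\section{Proof of the main theorem: necessity}

Recall that $Y_t=\ip{X_t}{v}$. For $K\ge1$ let
\[
 Q_K=\{x:|x|\le K,\ \ip{x}{v}\ge1/K\}.
\]
We first record two consequences of Lemma~\ref{lem:comparison} for the barriers with $\omega\equiv0$ and $\lambda=1/2$. If $v\in N$ and $U\subset\HH\cap B_1$ is open, then $G^+$ gives
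\begin{equation}\label{eq:upper}
 \E^x\bigl[|X_{\tau_U}|^{p_1};\,X_{\tau_U}\notin B_1\bigr]\le C_0|x|^\beta,\qquad x\in U,
\end{equation}
with $C_0=2/\eps_0$. There is $K_0\ge1$, independent of $v\in N$, such that $G^-\le K_0\ind_{Q_{K_0}}$ outside $\HH\cap B_1$. Since $G^-(tv)\ge t^\beta/2$ for $0<t<1$, scaling gives
\begin{equation}\label{eq:entrance}
 \PP^{tv}\bigl(X_{\tau_{\HH\cap B_s}}\in sQ_{K_0}\bigr)\ge c\,(t/s)^\beta,\qquad0<t<s.
\end{equation}

Call $y\in\R^d$ \emph{attainable} if for every $\delta>0$ there is a number $T\ge0$ such that, with positive $\PP^0$-probability, $X$ stays within distance $\delta$ of the segment $[0,y]$ up to time $T$ and $|X_T-y|<\delta$.

\begin{lemma}\label{lem:attain}
There are vectors $w_+$, $w_-$ and $w_0$, with $\ip{w_\pm}{u}=\pm1$, $w_0\perp u$ and $|w_0|=1$, all of whose positive multiples are attainable.
\end{lemma}

\begin{proof}
Let $y=a_1y_1+a_2y_2$, where $a_1,a_2\ge0$ and $y_1,y_2$ lie in the support of $X_1$. By scaling and independence of increments, $y$ lies in the support of $X_T$ for $T=a_1^\alpha+a_2^\alpha$. So $\PP^0(|X_T-y|<\delta/2,\ X_T^*<L)>0$ for some $L$. Scale this event by $1/j$ in space, where $j>2L/\delta$, and require it on $j$ consecutive time intervals. This shows that $y$ is attainable.

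Since $u$ is admissible and $X_1$ has a density, the support of $X_1$ meets both $\HH_u$ and $\HH_{-u}$ in sets of positive Lebesgue measure. As $d\ge2$, we can choose linearly independent points $y_1\in\HH_u$ and $y_2\in\HH_{-u}$ in this support. Let $w_+$ and $w_-$ be their appropriate positive multiples, and let $w_0=(w_++w_-)/|w_++w_-|$.
\end{proof}

\begin{lemma}\label{lem:dip}
There are constants $T_1,\delta_1,c>0$ and $K_1\ge1$ such that for all $v$ close to $u$ and every interval $J\subset[-\delta_1,\delta_1]$,
\[
 \PP^0\Bigl(1+\inf_{t\le T_1}Y_t\in J,\ \ Y_{T_1}\ge0,\ \ X_{T_1}^*\le K_1\Bigr)\ge c\,|J|.
\]
\end{lemma}

\begin{proof}
For small $T$ the measure $\PP^0(X_{T/2}\in dx,\ X_{T/2}^*<1/8)$ is non-zero and absolutely continuous. Its convolution square has a lower semicontinuous density. Hence there is a ball $B(x_0,4\delta_1)\subset B_{1/4}$ on which
\begin{equation}\label{eq:smooth}
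 \PP^0(X_T\in dx,\ X_T^*<1/4)\ge c\,dx.
\end{equation}
Let $X'_t=X_{T+t}-X_T$ and $Y'_t=\ip{X'_t}{v}$. We require $X'$ to move first by $(1+\ip{x_0}{u})w_-$ and then by $3w_+$, keeping close to the corresponding segments. By Lemma~\ref{lem:attain} we obtain a number $T'$ and an event of positive probability, determined by $X'$, on which $|X'|$ is bounded by a constant up to time $T'$ and, for all $v$ close to $u$,
\[
 \Bigl|1+\ip{x_0}{v}+\inf_{t\le T'}Y'_t\Bigr|<\delta_1,\qquad Y'_{T'}\ge1.
\]
Given such a path $X'$, the condition $1+Y_T+\inf_{t\le T'}Y'_t\in J$ says that $\ip{X_T-x_0}{v}$ belongs to a translate of $J$ contained in $[-2\delta_1,2\delta_1]$. By \eqref{eq:smooth} and independence, this happens together with $X_T^*<1/4$ with probability at least $c|J|$. In that case $1+Y_t>3/4>\delta_1$ for $t\le T$. The lemma follows with $T_1=T+T'$.
\end{proof}

The next lemma is the counterpart of \eqref{eq:Delta}: it produces $\Phi_v$ as a lower bound.

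\begin{lemma}\label{lem:path}
For every $K\ge1$ there are a neighbourhood $N_K\subset N$ of $u$ and constants $\Lambda>K$ and $s_0,c,C>0$ with the following property. Let $\omega$ be any modulus, $v\in N_K$, $0<s\le s_0$ and $x\in sQ_K$, and choose a sign. Then there are a stopping time $T$ and an event $A$, determined by the path up to time $T$, such that
\[
 \PP^x(A)\ge c\,\Phi_v(\omega(s))-Cs^\alpha.
\]
On $A$ we have $|X_t|\le1/4$ and $Y_t\le\Lambda s$ for $t\le T$, as well as $Y_T\ge s/\Lambda$ and
\[
 \tau_{\HH}\le T<\tau_{\Omega^+}\quad\text{for the sign }+,\qquad
 \tau_{\Omega^-}\le T<\tau_{\HH}\quad\text{for the sign }-.
\]
\end{lemma}

\begin{proof}
We may assume that $\omega(s)>0$. Call a point $x'$ \emph{good} if its height $s'$ lies in $[s/(2K),2Ks]$ and $4KK_1s\le|x'|\le1/8$. The path will first travel to a good point and then move as in Lemma~\ref{lem:dip}, scaled by $s'$.

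Consider the second stage, started at a good point $x'$. The path stays within distance $K_1s'\le|x'|/2$ of $x'$. So $s\le|X_t|\le1/4$ and, by \eqref{eq:Z}, $Z(X_t)\ge|x'|\omega(s)/2$. Let $\ell=\min(\delta_1s',|x'|\omega(s)/2)$. We require the infimum of $Y$ to lie in $(-\ell,0)$ for the sign $+$, and in $(0,\ell)$ for the sign $-$. In the first case the path leaves $\HH$ but not $\Omega^+$. In the second case it visits the complement of $\Omega^-$ but stays in $\HH$. Its height never exceeds $(1+K_1)s'$, and the final height is at least $s'$. By Lemma~\ref{lem:dip}, this stage has probability at least
\begin{equation}\label{eq:stage}
 c\min\bigl(1,\omega(s)|x'|/s\bigr).
\end{equation}

Put $L=4KK_1+K+1$. For small $s_0$, there are two ways to reach a good point while staying in $B_{1/4}$ with height in $[s/(2K),2Ks]$.

The first is to move by $Lsw_0$ with accuracy $s/(4K)$. This leads to a good point if $L|v-u|\le1/(4K)$. By Lemma~\ref{lem:attain}, scaling and \eqref{eq:stage}, it gives
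\begin{equation}\label{eq:first}
 \PP^x(A)\ge c\,\omega(s).
\end{equation}

The second is to leave $B(x,s/(4K))$ by a jump $sy$ such that $|\ip{y}{v}|\le1/(4K)$ and $L\le|y|\le1/(16s)$. The landing point $x'$ is good, and $|x'|\ge s|y|/2$. The mean exit time from the ball is $cs^\alpha$, and $\nu(\{|y|>1/(16s)\})=Cs^\alpha$. So \eqref{eq:IW}, \eqref{eq:stage} and scaling give
\begin{equation}\label{eq:second}
 \PP^x(A)\ge c\int_{|y|\ge L,\ |\ip{y}{v}|\le1/(4K)}\min\bigl(1,\omega(s)|y|\bigr)\,\nu(dy)-Cs^\alpha.
\end{equation}

For $\theta\in\Sp$ let $a=|\ip{\theta}{v}|+\omega(s)$. If $a\le1/(8KL)$, the radial integral in direction $\theta$ in \eqref{eq:second} is at least
\[
 \omega(s)\int_L^{1/(4Ka)}r^{-\alpha}\,dr\ge c\,\omega(s)k(a).
\]
Otherwise $\omega(s)k(a)\le C\omega(s)$. Integrating with respect to $\mu$, we see that the larger of the bounds \eqref{eq:first} and \eqref{eq:second} is at least $c\,\Phi_v(\omega(s))-Cs^\alpha$.
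\end{proof}

\begin{lemma}\label{lem:gain}
Let $N_{K_0}$ and $s_0$ be given by Lemma~\ref{lem:path} with $K=K_0$. Let $\omega$ be any modulus and let $v\in N_{K_0}$. Suppose that $f\ge0$ is bounded and regular harmonic in $\Omega^+\cap B_1$, and put
\[
 m_f=\inf\{f(x):|x|\le1/2,\ \ip{x}{v}\ge1/(4K_0^2)\}.
\]
Then, with $\tau=\tau_{\HH\cap B_1}$, for $0<t<r\le s_0$ we have
\[
 \E^{tv}\bigl[f(X_\tau);\,X_\tau\in B_1\bigr]\ge m_f\,t^\beta\Bigl(c\int_t^r\Phi_v(\omega(s))\,\frac{ds}{s}-Cr^\alpha\Bigr).
\]
\end{lemma}

\begin{proof}
First, $f(x)\ge c\,m_fh(x)$ for $|x|\le1/4$. If the height of $x$ is at least $1/(4K_0)$, this follows from the definition of $m_f$. Otherwise use \eqref{eq:entrance} with $s=1/(4K_0)$, translated to the projection of $x$ onto $\partial\HH$.

For $s\in(t,r)$ define
\[
 E_s=\Bigl\{X_\tau\in B_1,\ \ s/\Lambda\le\sup_{t'<\tau}Y_{t'}\le\Lambda s\Bigr\}.
\]
Let $A_s$ be the event that $X$ leaves $\HH\cap B_s$ into $sQ_{K_0}$ and then behaves as in Lemma~\ref{lem:path} with the sign $+$. Let $T_s$ be the time at which this is completed, and put $\tau'=\tau_{\Omega^+\cap B_1}$. Then $A_s\subset E_s$, and on $A_s$ we have $T_s<\tau'$ and $f(X_{T_s})\ge c\,m_fs^\beta$. We use the strong Markov property at $\tau$ and at $T_s$, and then \eqref{eq:entrance} and Lemma~\ref{lem:path}:
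\begin{align*}
 \E^{tv}[f(X_\tau);E_s]&=\E^{tv}[f(X_{\tau'});E_s]\ge\E^{tv}[f(X_{\tau'});A_s]=\E^{tv}[f(X_{T_s});A_s]\\
 &\ge m_f\,t^\beta\bigl(c\,\Phi_v(\omega(s))-Cs^\alpha\bigr).
\end{align*}
It remains to integrate with respect to $ds/s$ and to note that $\int_0^\infty\ind_{E_s}\,ds/s\le2\log\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
We take $z=0$, $v=u$ and $D=\Omega^\pm$. Replacing $f$ and $\omega$ by $f(R\,\cdot)$ and $\omega(R\,\cdot)$, we may assume that $R=1$ in the definitions of $\Har$ and $\Har_+$. The integral $I_\omega(u)$ remains infinite.

If $f\in\Har_+(\Omega^+,0)$, then $m_f>0$ by continuity, and Lemma~\ref{lem:gain} gives $t^{-\beta}f(tu)\to\infty$.

Let now $f\in\Har(\Omega^-,0)$. In the rest of this proof constants may depend on $f$. As $\Omega^-\subset\HH$, Lemma~\ref{lem:trap}(i) applies with the zero modulus. It gives $f(x)\le C_f|x|^\beta$, so Lemma~\ref{lem:blowup} is available. If $f_{r_j}\to ah$ as in that lemma, then Lemma~\ref{lem:trap}(i), used as in Corollary~\ref{cor:stable}, yields $\limsup_{t\to0}t^{-\beta}f(tu)\le a$. On the other hand, $a=\lim_jr_j^{-\beta}f(r_ju)$. Thus $a$ equals this upper limit, whatever the sequence. Consequently
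\[
 t^{-\beta}f(tu)\to a\quad\text{as }t\to0,\qquad\|f_s-ah\|_*\to0\quad\text{as }s\to0.
\]

Suppose that $a>0$, and let $\delta=a/(8C_0)$. For large $K$ we have $ah\le aK\ind_{Q_K}+\delta|x|^{p_1}$ outside $B_1$. Fix such a $K$, and let $\Lambda$ and $s_0$ be given by Lemma~\ref{lem:path}. There is $s_1\le s_0$ such that for $s\le s_1$ we have $sQ_K\subset\Omega^-$, $f(su)\ge as^\beta/2$, and
\[
 f_s\le aK\ind_{Q_K}+2\delta|x|^{p_1}\qquad\text{outside }B_1.
\]
By harmonicity of $f_s$ and \eqref{eq:upper}, for $0<t<s\le s_1$,
\[
 \tfrac a2(t/s)^\beta\le f_s(tu/s)\le aK\,\PP^{tu}\bigl(X_{\tau_{\Omega^-\cap B_s}}\in sQ_K\bigr)+\tfrac a4(t/s)^\beta.
\]
So $X$ leaves $\Omega^-\cap B_s$ into $sQ_K$ with probability at least $c(t/s)^\beta$. Let it then behave as in Lemma~\ref{lem:path} with the sign $-$. From the final point it leaves $B_1$ before leaving $\HH$ with probability at least $cs^\beta$; this is \eqref{eq:entrance} for the ball of radius $2$ centred at the projection of that point onto $\partial\HH$. Therefore, with $\tau=\tau_{\HH\cap B_1}$,
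\[
 \PP^{tu}\Bigl(X_\tau\notin B_1,\ \ s/\Lambda\le\sup_{t'<\tau_{\Omega^-}}Y_{t'}\le\Lambda s\Bigr)\ge t^\beta\bigl(c\,\Phi_u(\omega(s))-Cs^\alpha\bigr).
\]
Integrating with respect to $ds/s$ and using \eqref{eq:upper} again, we get
\[
 c\int_t^{s_1}\Phi_u(\omega(s))\,\frac{ds}{s}-C\le2\log\Lambda\cdot t^{-\beta}\,\PP^{tu}(X_\tau\notin B_1)\le2C_0\log\Lambda.
\]
As $t\to0$ this contradicts $I_\omega(u)=\infty$. Hence $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(d)}]
By \eqref{eq:defect} there is $c_0>0$ such that $\limsup_{v\to u}I_\omega(v,r)>c_0$ for every $r\in(0,1]$. In particular $\omega\not\equiv0$, so $r\le C\omega(r)$ for $r\le1$. For $j\ge1$ let $\ell_j=4^{-j-1}$ and $z_j=4\ell_jw_0$. The balls $B(z_j,2\ell_j)$ are disjoint. Choose $v_j\in N_{K_0}$ such that
\[
 |v_j-u|\le\ell_j,\qquad\ell_j^{\beta(v_j)-\beta(u)}\to1,\qquad I_\omega(v_j,\ell_j/j)>c_0.
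\]
Take a smooth function $\phi$ with $\ind_{B_1}\le\phi\le\ind_{B_2}$, and let $D=\{F>0\}$, where
\[
 F(x)=\ip{x}{u}+\sum_{j\ge1}F_j(x-z_j),\qquad F_j(y)=\phi(y/\ell_j)\bigl(\ip{y}{v_j-u}+Z(y)\bigr).
\]
By \eqref{eq:Z}, uniformly in $j$,
\[
 |\nabla F_j|\le C\omega(\ell_j),\qquad|\nabla F_j(y)-\nabla F_j(0)|\le C\omega(|y|),\qquad\|\nabla^2F_j(y)\|\le C\omega(|y|)/|y|.
\]
As in the case of $Z$, each $\nabla F_j$ has modulus of continuity $C\omega$. The summands vanish outside disjoint balls, so $D$ is $C^{1,\omega}$ near $0$, with $n(0)=u$.

Let $f\in\Har_+(D,0)$, and let $a>0$ be given by part (a). We have $F(x)\ge\ip{x}{u}-|x|^2/2$, so $B(u,1)\subset D$. Thus $0$ is the only boundary point nearest to $tu$ for $0<t<1$, and the quotient in \eqref{eq:limit} tends to $a$ along the normal.

Put $g_j(y)=\ell_j^{-\beta(v_j)}f(z_j+\ell_jy)$. Since $z_j/\ell_j=4w_0$ is orthogonal to $u$, part (a) shows that $g_j\to ah_u$ locally uniformly and that $\|g_j-ah_{v_j}\|_*\to0$. In $B_1$ the set $(D-z_j)/\ell_j$ coincides with the set $\Omega^+$ of the pair $(\omega(\ell_j\,\cdot),v_j)$. Let $\tau_j$ be the exit time from $\HH_{v_j}\cap B_1$. For large $j$,
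\[
 g_j(y)=\E^y\bigl[g_j(X_{\tau_j});\,X_{\tau_j}\notin B_1\bigr]+\E^y\bigl[g_j(X_{\tau_j});\,X_{\tau_j}\in B_1\bigr].
\]
The first term is regular harmonic in $\HH_{v_j}\cap B_1$, vanishes on $B_1\setminus\HH_{v_j}$ and equals $g_j$ outside $B_1$. So Corollary~\ref{cor:stable} applies to it. To the second term we apply Lemma~\ref{lem:gain} with $r=1/j$, noting that $m_{g_j}\ge ca$ for large $j$. We obtain
\[
 \liminf_{j\to\infty}\ \liminf_{t\to0^+}\ t^{-\beta(v_j)}g_j(tv_j)\ge a+c\,c_0a.
\]
For $t<1/2$ the only boundary point nearest to $x=z_j+\ell_jtv_j$ is $z_j$, and $n(z_j)=v_j$. So $t^{-\beta(v_j)}g_j(tv_j)$ is the quotient in \eqref{eq:limit} at $x$. The upper limit of this quotient at $0$ therefore exceeds $a$, and the limit does not exist.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In case (i), the integral $\int_{\Sp}k(|\ip{v}{\theta}|)\,\mu(d\theta)$ is bounded in $v$, so $\Phi_v(\delta)$ is comparable to $\delta$, uniformly in $v$. In case (ii) we have $\mu(u^\perp\cap\Sp)\,\delta k(\delta)\le\Phi_u(\delta)$ and $\Phi_v(\delta)\le\mu(\Sp)\,\delta k(\delta)$. In both cases the stated condition makes $I_\omega$ finite and continuous, by dominated convergence. Necessity follows from Theorem~\ref{thm:main}(c).
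\end{proof}

\begin{remark}\label{rem:unbounded}
In parts (a) and (b), boundedness of $f$ can be replaced by two conditions: $f$ is bounded on $B=B(z,R)$, and $\int(f\ind_{B^c})(x+y)\,\nu(dy)\le M$ for $x\in B(z,R/2)$. Indeed, by \eqref{eq:IW} the function $f\ind_B$ is then $M$-almost harmonic in $D\cap B(z,R/2)$, which is all that the proof requires. For positivity of $a$, use the bounded minorant $\E^x\min(f(X_{\tau_{D\cap B}}),1)$.

This covers the setting of \cite{J}. There $\mu$ has a density bounded away from $0$ and $\infty$. The function $f\ge0$ is regular harmonic in relatively compact open subsets of $D\cap B(z,R_0)$, and it vanishes continuously on $B(z,R_0)\setminus D$. For small $R$ such a function is bounded on $B$. It is regular harmonic in $D\cap B$, as one sees by exhausting this set by $\{x\in B:\operatorname{dist}(x,D^c)>1/j\}$. By \eqref{eq:IW}, $\int_{B^c}f(y)|y-z|^{-d-\alpha}\,dy<\infty$, which gives the second condition.
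\end{remark}

\begin{remark}\label{rem:exit}
Let $U=D\cap B(z,R)$. By \eqref{eq:IW}, the function $\PP^x(|X_{\tau_U}-z|\ge2R)$ is comparable in $U$ to $\E^x\tau_U$, so it belongs to $\Har_+(D,z)$. The mean exit time is $1$-almost harmonic in $U$. Hence \eqref{eq:expansion} and \eqref{eq:limit} hold for $\E^x\tau_U$, with $a>0$, under the respective assumptions, and part (c) applies to it as well. In particular, suppose that $X$ is symmetric, $\alpha\le1$, $\mu$ charges $u^\perp$ and \eqref{eq:grube} fails. Then the mean exit time from a bounded open set that agrees with $\Omega^+$ near $0$ is not of class $C^{\alpha/2}$. This is the regularity considered in \cite{G}.
\end{remark}

\begin{remark}
Case (d) does occur, even for symmetric processes. Let $d=2$ and $\alpha<1$. Let $\mu$ have mass $m_j>0$ at each of the points $\pm\theta_j$, where $0\neq\ip{\theta_j}{u}\to0$ and $\sum_jm_j|\ip{\theta_j}{u}|^{\alpha-1}<\infty$. Suppose that $\omega$ satisfies the Dini condition and $\omega^\alpha$ does not. Then $I_\omega(u)<\infty$, while $I_\omega(v)=\infty$ whenever $v\perp\theta_j$ for some $j$.
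\end{remark}

\begin{remark}\label{rem:monotone}
Admissibility cannot be dropped. If $\beta(u)=0$, then $X$ never leaves $\HH_u$, the indicator of $\HH_u$ is harmonic there, and there is no decay. If $\beta(u)=\alpha$, the limit may fail to exist even in a half-plane. Let $\alpha<1$, $u=(0,1)$ and $X=(S',-S)$, where $S$ and $S'$ are independent $\alpha$-stable subordinators. Let $g(t)=2+\sin\log\log(e+1/t)$. Let $f$ be regular harmonic in $\{x_1<1,\ x_2>0\}$ with exterior values $g(x_2)\ind_{\{x_2>0\}}$. The value of $S$ at the moment when $S'$ passes the level $1$ has the law of $\zeta=S_1/S_1'$, so $f(tu)=\E[g(t-\zeta);\,\zeta<t]$. Since $\PP(S_1'>y)\sim Cy^{-\alpha}$ and $\E S_1^{-\alpha}<\infty$, we have $\PP(\zeta<t)\sim ct^\alpha$ as $t\to0$. Moreover $g(st)-g(t)\to0$ locally uniformly in $s\in(0,1]$. Hence $t^{-\alpha}f(tu)=c\,g(t)+o(1)$, which has no limit.
\end{remark}

\begin{thebibliography}{99}

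\bibitem{B} K.~Bogdan, \emph{The boundary Harnack principle for the fractional Laplacian}, Studia Math. 123 (1997), 43--80.

\bibitem{BKK1} K.~Bogdan, T.~Kulczycki, M.~Kwa\'snicki, \emph{Estimates and structure of $\alpha$-harmonic functions}, Probab. Theory Related Fields 140 (2008), 345--381.

\bibitem{BKK2} K.~Bogdan, T.~Kumagai, M.~Kwa\'snicki, \emph{Boundary Harnack inequality for Markov processes with jumps}, Trans. Amer. Math. Soc. 367 (2015), 477--517.

\bibitem{CS1} S.~Cho, R.~Song, \emph{Approximate factorizations for non-symmetric jump processes}, arXiv:2504.14763.

\bibitem{CS2} S.~Cho, R.~Song, \emph{Abnormal boundary decay for stable operators}, arXiv:2510.03961.

\bibitem{CD} G.~Choquet, J.~Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris 250 (1960), 799--801.

\bibitem{DRSV} S.~Dipierro, X.~Ros-Oton, J.~Serra, E.~Valdinoci, \emph{Non-symmetric stable operators: regularity theory and integration by parts}, Adv. Math. 401 (2022), 108321; arXiv:2012.04833.

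\bibitem{G} F.~Grube, \emph{Boundary regularity and Hopf lemma for nondegenerate stable operators}, arXiv:2410.00829.

\bibitem{GR} F.~Grube, X.~Ros-Oton, \emph{Boundary regularity for general elliptic operators of order $2s$}, arXiv:2605.18711.

\bibitem{J} T.~Juszczyszyn, \emph{Decay rate of harmonic functions for non-symmetric strictly $\alpha$-stable L\'evy processes}, Studia Math. 260 (2021), 141--165; arXiv:1912.09602.

\bibitem{JK} T.~Juszczyszyn, M.~Kwa\'snicki, \emph{Martin kernels for Markov processes with jumps}, Potential Anal. 47 (2017), 313--335.

\bibitem{KP} A.~E.~Kyprianou, J.~C.~Pardo, \emph{Stable L\'evy Processes via Lamperti-Type Representations}, Cambridge University Press, 2022.

\bibitem{RS} X.~Ros-Oton, J.~Serra, \emph{Regularity theory for general stable operators}, J. Differential Equations 260 (2016), 8675--8715.

\bibitem{S} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

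\bibitem{Z} V.~M.~Zolotarev, \emph{One-dimensional Stable Distributions}, American Mathematical Society, 1986.

\end{thebibliography}

\end{document}
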